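\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}

\begin{document}

\parskip0.2cm

\title[Integrable 1-forms and Laurent first integrals]{Integrable 1-forms and Laurent first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dufour and Zhitomirskii showed that an integrable 1-form with a non-zero linear part at a singular point is formally a unit times the pull-back of a 1-form on the plane. Their proof uses an infinite sequence of changes of coordinates and a theorem of Moussu. Loray later treated the analytic case by gluing complex manifolds.

This note gives a short, self-contained proof of the formal theorem, over any field of characteristic zero.

Once poles in one variable are allowed, the form has an explicit first integral $F$. We write $F$ as a power series plus a series in negative powers of $F$ itself. The power series is the normalizing coordinate.
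\end{abstract}

\maketitle

\section{Generalities}

Let $K$ be a field of characteristic zero and let $n\geq 2$. A {\bf formal 1-form} is a 1-form $\omega$ with coefficients in $\cO=K[[x_1,\dots,x_n]]$. It is {\bf integrable} if $\omega\wedge d\omega=0$. A {\bf unit} is a series which does not vanish at $0$. Our statements apply to a smooth or analytic germ through its Taylor series, with $K=\mathbb R$ or $\mathbb C$.

We will prove the following result (\cite[Theorem 3.4]{DZ}).

\begin{theorem}[Dufour--Zhitomirskii]\label{main}
Let $\omega$ be an integrable formal 1-form such that $\omega(0)=0$ and whose linear part is not zero. There exist a unit $u$, a formal map $\phi:(K^n,0)\to(K^2,0)$ and a formal 1-form $\omega_2$ on $(K^2,0)$ such that
$$u\,\omega=\phi^*\omega_2 .$$
\end{theorem}

If $d\omega(0)\neq0$, this is due to Kupka (\cite{K}). Otherwise the known proofs have two parts. First $\omega$ is brought to a normal form which involves two functions $f,g$ with $df\wedge dg=0$. Then a factorization theorem (\cite{M}, \cite{MM}) is quoted, to the effect that $f$ and $g$ are functions of a single function. A recent account can be found in \cite[Section 2]{GN}.

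In \cite{DZ} the normal form is built degree by degree, and each step needs new coordinates and an analysis of the equation $\omega\wedge d\omega=0$. Loray (\cite{L}) obtained it for analytic forms, together with its convergence. He straightens the foliation near an annulus, glues in a disc at infinity, and trivializes the resulting family of Riemann spheres by the theorem of Fischer and Grauert (\cite{FG}).

Loray's construction is the closest to ours, and our first integral $F$ is the formal counterpart of his straightening map. The new point is that the rest is a {\sl linear} problem. One direct sum decomposition, given by a geometric series, produces the new coordinate and the function $f$ at once. It replaces the induction of \cite{DZ}, and also the gluing and the trivialization theorem of \cite{L}. We do not consider convergence.

We also prove Kupka's theorem and the factorization theorem, each in one paragraph. Thus Sections 2 and 3 contain the whole proof of Theorem \ref{main}. They take for granted only the formal implicit function and flow-box theorems, and the fact that a ring of formal power series over $K$ is integrally closed. Section 4 is a complement, in which we recover the normal form of \cite{DZ} for Nambu tensors.

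\section{Kupka's case}

The following statement and its proof are classical (\cite{K}).

\begin{lemma}\label{kupka}
If $\omega$ is integrable and $d\omega(0)\neq0$, then in suitable formal coordinates $\omega$ is a 1-form in two variables.
\end{lemma}

\noindent{\sl Proof.} Let $n\geq3$. Differentiating $\omega\wedge d\omega=0$ gives $d\omega\wedge d\omega=0$. As $d\omega(0)\neq0$, it follows that $d\omega=\alpha\wedge\beta$ for two 1-forms independent at $0$. So there is a vector field $X$ with $X(0)\neq0$ and $i_Xd\omega=0$. Then $\omega(X)\,d\omega=i_X(\omega\wedge d\omega)=0$, whence $\omega(X)=0$ and $L_X\omega=0$. In coordinates where $X=\partial/\partial x_n$, the form $\omega$ involves neither $x_n$ nor $dx_n$. We repeat until two variables are left.
\hfill$\triangle$

\section{Integrable 1-forms with a non-zero linear part}

We write $x=(x_1,\dots,x_{n-1})$, $y=x_n$, $R=K[[x]]$, and $\partial_i$, $\partial_y$ for the partial derivatives.

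\begin{theorem}\label{NF}
Let $\omega=P\,dy+\sum_{i<n}A_i\,dx_i$ be an integrable formal 1-form with $P(0)=0$ and $\partial_yP(0)\neq0$. There exist a unit $u$, a series $Y\in\cO$ with $Y(0,y)=y$, and series $f,g\in R$ vanishing at $0$, such that
$$u\,\omega=(Y+g)\,dY+df,\qquad df\wedge dg=0 .$$
\end{theorem}

\noindent{\sl Proof.} We work in the ring
$$L=K((y))[[x]]\supset\cO$$
of power series in $x$ whose coefficients are Laurent series in $y$. It is complete with respect to the ideal $I$ generated by $x_1,\dots,x_{n-1}$. Every element outside $I$, in particular $P$, is invertible in $L$.

\noindent{\sl A first integral.} The derivations
$$D_i=\partial_i-\frac{A_i}{P}\,\partial_y\qquad(i<n)$$
of $L$ span the kernel of $\omega$. They commute: the bracket $[D_i,D_j]$ has the form $b\,\partial_y$, and
$$0=(\omega\wedge d\omega)(\partial_y,D_i,D_j)=-P\,\omega([D_i,D_j])=-P^2b .$$
Using multi-indices, put
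$$F=\sum_{\alpha\in\mathbb N^{n-1}}\frac{(-x)^\alpha}{\alpha!}\,D^\alpha(y)\ \in L .$$
Since $D_ix_j=\delta_{ij}$, the terms of $D_iF$ cancel in pairs. Thus
$$D_iF=0\quad(i<n),\qquad F\equiv y \pmod I .$$

\noindent{\sl A decomposition of $L$.} Let $N$ be the set of all sums $\sum_{k\geq1}c_kF^{-k}$, where $c_k\in R$ and the order of $c_k$ tends to infinity. It is an $R$-module, stable under products. We claim that
\begin{equation}\label{split}
L=\cO\oplus N .
\end{equation}
Indeed, each element of $L$ is uniquely of the form $\varphi+\sum_{k\geq1}c_ky^{-k}$, with $\varphi\in\cO$ and $c_k$ as above. Define an $R$-linear map $T:L\to L$ by
$$T\Big(\varphi+\sum c_ky^{-k}\Big)=\varphi+\sum c_kF^{-k}.$$
As $F\equiv y \pmod I$, the map $1-T$ sends $L$ into $I$, hence $I^j$ into $I^{j+1}$. So $T$ is bijective, with inverse $\sum_{j\geq0}(1-T)^j$. This proves (\ref{split}).

\noindent{\sl The normal form.} We decompose $F$ itself according to (\ref{split}):
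\begin{equation}\label{F}
F=Y+\sum_{k\geq1}c_kF^{-k},\qquad Y\in\cO ,
\end{equation}
and we put $f=c_1$. Setting $x=0$ gives $Y(0,y)=y$ and $f(0)=0$. In particular $(x,Y)$ is a system of coordinates. By the implicit function theorem, $P=0$ is a graph in these coordinates: there are a unit $v\in\cO$ and $g\in R$, with $g(0)=0$, such that
$$Y+g=vP .$$
Since $D_iF=0$, applying $D_i$ to (\ref{F}) gives
\begin{equation}\label{DY}
D_iY=-\sum_{k\geq1}(\partial_ic_k)\,F^{-k}\in N .
\end{equation}
Now consider the element
$$(Y+g)\,D_iY+\partial_if=\big(F\,D_iY+\partial_ic_1\big)+(Y-F+g)\,D_iY .$$
The right side lies in $N$, by (\ref{F}) and (\ref{DY}). The left side lies in $\cO$, because $(Y+g)D_i=v\,(P\partial_i-A_i\partial_y)$ has no pole. By (\ref{split}), this element is zero.

In other words, the form $\theta=(Y+g)\,dY+df$ vanishes on every $D_i$, as $\omega$ does. Comparing the values on $\partial_y$, we find $\theta=u\,\omega$, where $u=v\,\partial_yY$ is a unit. Hence $0=\theta\wedge d\theta=df\wedge dg\wedge dY$, and so $df\wedge dg=0$.
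\hfill$\triangle$

The next lemma is the factorization theorem mentioned in Section 1. The use of integral closedness in its proof is a standard device; compare \cite{NN} for polynomials.

\begin{lemma}[Moussu]\label{factor}
Let $f,g\in R$ vanish at $0$ and satisfy $df\wedge dg=0$. There exists $h\in R$, with $h(0)=0$, such that $f,g\in K[[h]]$.
\end{lemma}

\noindent{\sl Proof.} If $f=0$, take $h=g$. Otherwise let $e$ be the order of $f$. After a linear change of coordinates, the coefficient $c$ of $x_1^e$ in $f$ is not zero. Embed $R$ in $K[[t,s_2,\dots,s_{n-1}]]$ by $x_1=t$ and $x_i=ts_i$ for $i\geq2$. There $f=c\,t^ew$ with $w(0)=1$. Putting $\tau=t\,w^{1/e}$, we get coordinates $(\tau,s)$ in which $f=c\,\tau^e$. Then $d\tau\wedge dg=0$, so both $f$ and $g$ belong to the ring
$$C=R\cap K[[\tau]] .$$
Choose $h\in C\setminus\{0\}$ of least positive order $r$ in $\tau$. Let $p\in C$ with $p(0)=0$. Then $p/h$ lies in $K[[\tau]]$, which is generated by $1,\tau,\dots,\tau^{r-1}$ as a module over $K[[h]]$. So $p/h$ is integral over $K[[h]]\subset R$. It also lies in the fraction field of $R$, and $R$ is integrally closed. Hence $p/h\in R$, and therefore $p/h\in C$. This shows that $C=K+hC$, and repeated substitution gives $C=K[[h]]$.
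\hfill$\triangle$

\noindent{\sl Proof of Theorem \ref{main}.} Let $\sum a_{ij}x_j\,dx_i$ be the linear part of $\omega$. If the non-zero matrix $(a_{ij})$ is skew-symmetric, then $d\omega(0)\neq0$ and Lemma \ref{kupka} applies. If it is not, the quadratic form $\sum a_{ij}x_ix_j$ is not zero. After a linear change of coordinates we then have $a_{nn}\neq0$, and Theorem \ref{NF} applies. By Lemma \ref{factor}, $f=a(h)$ and $g=b(h)$ for two series $a,b$ in one variable. Thus $u\,\omega=\phi^*\omega_2$ with
$$\phi=(h,Y),\qquad \omega_2=(\eta+b(\xi))\,d\eta+a'(\xi)\,d\xi ,$$
where $(\xi,\eta)$ are the coordinates of the plane.
\hfill$\triangle$

\begin{remark}
The series defining $F$ is the usual Taylor formula for a common constant of commuting derivations. Splitting Laurent series into positive and negative parts is familiar from Birkhoff factorization and from integrable hierarchies. In particular, the identity $D_iY=-\partial_if/(Y+g)$ has the shape of the chordal L\"owner equation, whose relation to such hierarchies is studied in \cite{TTZ}.
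\end{remark}

\begin{remark}
Suppose only that $P(0,y)$ has finite order $p\geq1$. Then (\ref{split})--(\ref{DY}) still hold. By the Weierstrass preparation theorem, $P$ is a unit times a monic polynomial $W\in R[Y]$ of degree $p$. From $YN\subset R+N$ we get
$$W D_iY\in\cO\cap\big(R+RY+\dots+RY^{p-1}+N\big)=R+RY+\dots+RY^{p-1}.$$
So $\omega$ is a unit times $W\,dY-\sum(WD_iY)\,dx_i$, a form which is polynomial in $Y$. This is the formal version of Loray's preparation theorem (\cite[Theorem 1]{L}).
\end{remark}

\section{Nambu tensors of order $n-1$}

This section is not needed for Theorem \ref{main}. Let $\Lambda$ be a smooth $(n-1)$-vector field on a manifold of dimension $n\geq3$, and put $\{f_1,\dots,f_{n-1}\}=\Lambda(df_1,\dots,df_{n-1})$. To a system of coordinates $z$ we attach the 1-form
$$\omega_z=\sum_{i=1}^n(-1)^{n-i}\{z_1,\dots,\widehat{z_i},\dots,z_n\}\,dz_i .$$
A change of coordinates multiplies this form by the Jacobian: $\omega_{z'}=\det(\partial z'/\partial z)\,\omega_z$. The field $\Lambda$ is a {\bf Nambu tensor} exactly when $\omega_z$ is integrable (\cite{DN}), and its {\bf modular tensor} is the multivector dual to $d\omega_z$.

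Theorem 3.1 of \cite{DZ}, stated below, amounts to absorbing the unit of Theorem \ref{NF} into a Jacobian. For this we do use successive approximations, correcting $x_1$ as in \cite{DZ}.

\begin{theorem}\label{nambu}
Let $\Lambda$ be a Nambu tensor of order $n-1$. Assume that $\Lambda$ and its modular tensor vanish at a point $m$, and that the linear part of $\Lambda$ at $m$ is not zero. In suitable smooth coordinates centered at $m$,
$$\{x_1,\dots,x_{n-1}\}=x_n,$$
$$\{x_1,\dots,\widehat{x_i},\dots,x_n\}=(-1)^{n-i}(\partial_if+x_n\partial_ig)+\epsilon_i\qquad(i<n).$$
Here $f,g$ are smooth functions of $x_1,\dots,x_{n-1}$ with $df\wedge dg=0$, and the $\epsilon_i$ are flat at $m$.
\end{theorem}

\noindent{\sl Proof.} We first work formally. The matrix of the linear part of $\omega_z$ is symmetric and not zero. So Theorem \ref{NF} gives coordinates $(x,y)$ and a unit $w$ with
\begin{equation}\label{w}
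\omega_{x,y}=w\,\big((y+g(x))\,dy+df(x)\big),\qquad f(0)=g(0)=0 .
\end{equation}
Let $J$ be the ideal of $\cO$ generated by $x_1,\dots,x_{n-1}$. Suppose that $w-1\in J^k$, which is no condition for $k=0$. We show how to reach $w-1\in J^{k+1}$.

Put $X_1=\int_0^{x_1}w^{-1}dx_1$ and $X_i=x_i$ for $1<i<n$. The $X_i$ generate $J$, we have $X_i-x_i\in J^{k+1}$, and the Jacobian is $w^{-1}$. Give weight $1$ to $X_i$ and $dX_i$, and weight $0$ to $y$ and $dy$. Then
$$\omega_{X,y}=(y+g(X))\,dy+df(X)+\text{terms of weight}>k .$$
Theorem \ref{NF}, applied in the coordinates $(X,y)$, gives
\begin{equation}\label{again}
u\,\omega_{X,y}=(Y+\tilde g(X))\,dY+d\tilde f(X).
\end{equation}

We claim that $u-1$, $Y-y$, $\tilde f(X)-f(X)$ and $\tilde g(X)-g(X)$ lie in $J^{k+1}$. They lie in $J$; for $u-1$, take the terms of weight $0$ in (\ref{again}). Suppose that they lie in $J^j$, with $1\leq j\leq k$, and let $\dot u,\dot Y,\dot f,\dot g$ be their parts of weight $j$. The terms of weight $j$ in (\ref{again}) give
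$$y\,\dot u\,dy=d(y\dot Y+\dot f)+\dot g\,dy .$$
The coefficients of the $dX_i$ show that $y\dot Y+\dot f=0$, and then $y\dot u=\dot g$. As $\dot f$ and $\dot g$ do not depend on $y$, all four parts vanish. The claim follows.

Consequently (\ref{w}) holds in the coordinates $(X,Y)$, with the unit $\partial_yY/u\in1+J^{k+1}$. This step changes the coordinates, $f$ and $g$ only by elements of $J^{k+1}$. So the process converges to formal coordinates in which $w=1$. Taking $y+g$ as last coordinate, which has Jacobian $1$, and changing the sign of $g$, we obtain
$$\omega_{x,y}=y\,dy+df+y\,dg ,$$
and $df\wedge dg=0$ by integrability.

By Lemma \ref{factor}, $f=a(h)$ and $g=b(h)$. Borel's theorem provides smooth functions with the Taylor series of $x_1,\dots,x_{n-1}$, of $h$ (a function of $n-1$ variables), and of $a$ and $b$. The smooth functions $f=a\circ h$ and $g=b\circ h$ satisfy $df\wedge dg=0$ exactly. Finally we define $x_n=\{x_1,\dots,x_{n-1}\}$. Its Taylor series is $y$, so $(x_1,\dots,x_n)$ is a system of coordinates, and the other brackets have the required Taylor series.
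\hfill$\triangle$

\end{document}
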